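\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ee{\epsilon}
\def\pp{\partial}
\def\TT{\mathcal T}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\be{\mathbf e}
\def\bn{\mathbf n}
\def\bu{\mathbf u}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up for the Geostrophic Adjustment Model]{Finite-time Blow-up for the Reduced $3D$ Primitive Geostrophic Adjustment Model With Rayleigh Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rayleigh friction in the hydrostatic balance makes the inviscid primitive equations locally well-posed in Sobolev spaces. We prove that it does not make them globally well-posed. For every nonzero Coriolis parameter and every strength of the friction, the reduced $3D$ geostrophic adjustment model has smooth solutions that blow up in finite time, without external force. The initial data of such solutions are dense in $W^{1,q}$ for every $q<\infty$, and the blow-up time can be any sufficiently small number. The velocity remains H\"older continuous, while the vertical vorticity tends to infinity along a particle path. The singularity comes from a cascade of inertial instabilities, each of which is turned by the friction into a sharper front.
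\end{abstract}

\maketitle

\section{Introduction}

Since the work of Rossby \cite{RO38}, a basic question in geophysical fluid dynamics has been whether an unbalanced jet settles smoothly into geostrophic balance or forms a singular front (see \cite{PZ05}). For a straight jet the unknowns do not depend on the coordinate along the jet, and the primitive equations (PEs) with friction take the form
\begin{align}
&u_t-\nu u_{zz}+uu_x+wu_z+\ee_1u-f_0v+p_x=0,\label{E1}\\
&v_t-\nu v_{zz}+uv_x+wv_z+\ee_1v+f_0u=0,\label{E2}\\
&\ee_2w+p_z+T=0,\label{E3}\\
&u_x+w_z=0,\label{E4}\\
&T_t-\kappa\Delta T+uT_x+wT_z=0.\label{E5}
\end{align}
Here the velocity $(u,v,w)$, the temperature $T$ and the pressure $p$ are functions of $(x,z,t)$, and $f_0$ is the Coriolis parameter. The constants $\ee_1\ge0$ and $\ee_2>0$ are the Rayleigh friction coefficients, as in Samelson--Vallis \cite{SV97} and Salmon \cite{S98}.

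With horizontal viscosity and thermal diffusion, the PEs have global strong solutions, see Cao--Titi \cite{CT07} and Cao--Li--Titi \cite{CLT16}. Without viscosity and friction they are ill-posed in Sobolev spaces, see Renardy \cite{RE09} and Han-Kwan--Nguyen \cite{HN16}. Finite-time blow-up for this ill-posed system was proved by Cao--Ibrahim--Nakanishi--Titi \cite{CINT15} and Wong \cite{W15}, and with rotation by Ibrahim--Lin--Titi \cite{ILT21}; see also Collot--Ibrahim--Lin \cite{CIL}.

Cao, Lin and Titi \cite{CLT20} found that the term $\ee_2w$ removes the ill-posedness. For $\nu,\kappa>0$ they proved local well-posedness of \eqref{E1}--\eqref{E5} and global well-posedness for small data, and they left the case of large data open. As noted in \cite{ILT21}, the friction alone is enough for local well-posedness. It is therefore natural to ask whether it also prevents singularities. The blow-up proofs cited above do not answer this. They restrict the equations to a vertical line on which $p_{xx}$ is constant, and this property is lost when $\ee_2>0$.

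In this paper we show that the friction does not prevent singularities. Let $\nu=\kappa=0$ and $f_0\neq0$, and let $\ee_1,\ee_2$ be arbitrary. Theorem \ref{MAIN} states that every smooth initial datum can be perturbed, by an arbitrarily small amount in $W^{1,q}$, into a smooth datum whose solution blows up at a prescribed small time. One may take $T\equiv0$, so blow-up occurs for every $\kappa\ge0$. To our knowledge this is the first blow-up result for the PEs with friction in the hydrostatic balance. We do not settle the large data problem of \cite{CLT20} for fixed $\nu>0$. For that problem our result shows that no Lipschitz estimate can be uniform in $\nu$.

The mechanism is as follows. A thin, almost vertical front in which $f_0v_x\approx-\ee_2\lambda^7$ is inertially unstable, and it carries a frictional circulation that turns material lines. A much finer wave inside the front is amplified by a factor $\exp(c\lambda^{1/4})$ while its crests pass through the horizontal. As the crests become steep, friction brings the wave to the balance $\ee_2w_x+f_0v_z\approx0$. The wave is then a front of the same form with a much larger $\lambda$, and the process repeats.

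The idea of producing a singularity from nested oscillations is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM23,CM24}, who treated forced equations; see also Alp\"oge--Buckmaster--Coiculescu \cite{ABC1}. The force was removed for the $3D$ Euler equations by OpenAI \cite{OA} (see also \cite{ABC2,Z1}), and for the porous media equation by Zheng \cite{Z2} and Dai \cite{D}. From \cite{OA,Z1,Z2} we take two ideas: an asymmetric wave profile that keeps the pressure Hessian bounded above, and a terminal value problem for the mean displacement. As in \cite{ABC2}, each wave is switched on only when its amplification begins. What is specific to the hydrostatic system is the cycle described above and the linear estimate of section 4. There is no vertical inertia, so the terminal value problem loses a derivative, which we recover from the friction. No result of these papers is used in the proofs.

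The paper is organized as follows. Section 2 contains the notation and the local theory. In section 3 we state the main theorem and pass to Lagrangian variables. In section 4 we solve the linearized system, and in section 5 we use it to correct approximate solutions to exact ones. In section 6 we add a wave to a given solution. In section 7 we show that one front produces the next, and in section 8 we pass to the limit.

\section{Preliminaries}

As in \cite{CLT20}, we extend the periodic channel $0\le z\le\frac12$ by reflection and work on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with $u,v,p$ even and $w,T$ odd in $z$. A scalar is called \emph{symmetric} if it is even in the second variable. A planar vector field is symmetric if its first component is even and its second is odd. The data $(u_0,v_0,T_0)$ are \emph{admissible} if they are $C^\infty$, have the above parities, and satisfy $\int_0^1\pp_xu_0\,dz=0$.

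We write $(\nabla\xi)_{ij}=\pp_j\xi_i$ and $(y_1,y_2)^\perp=(-y_2,y_1)$. Inequalities between matrices refer to their quadratic forms. Constants $c,C,C_i$ may change from line to line.

\begin{proposition}[cf. \cite{CLT20,ILT21}]\label{LWP}
Let $\nu,\kappa\ge0$. For admissible data, system \eqref{E1}--\eqref{E5} has a unique maximal smooth solution. For every integer $j\ge3$, the quantity $y=\|(u,v,T)\|_{H^j}^2$ satisfies
\begin{equation}\label{energy}
y'+\ee_2\|w\|_{H^j}^2\le C_j\big(1+\|\nabla w\|_{L^\infty}+\|\nabla(u,v,T)\|_{L^\infty}^2\big)y,
\end{equation}
with $C_j$ independent of $\nu$ and $\kappa$.
\end{proposition}

\begin{proof}
Take the $H^j$ inner product of \eqref{E1}, \eqref{E2}, \eqref{E3}, \eqref{E5} with $u,v,w,T$. The pressure and Coriolis terms cancel. By the usual commutator estimate, the transport terms are bounded by
\[
C\|\nabla(u,v,w,T)\|_{L^\infty}y+C\|\nabla(u,v,T)\|_{L^\infty}\|w\|_{H^j}y^{1/2}.
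\]
Young's inequality gives \eqref{energy}. Since $\|\nabla w\|_{L^\infty}\le C\|w\|_{H^3}$, the estimate closes for $j=3$, and existence follows by the Galerkin method. The $L^2$ estimate for the difference of two solutions gives uniqueness.
\end{proof}

\section{Finite-time Blow-up of system \eqref{E1}--\eqref{E5}}

\subsection{The Main Result}

\begin{theorem}\label{MAIN}
Let $\nu=\kappa=0$, $f_0\ne0$, $\ee_1\ge0$ and $\ee_2>0$. Suppose that $(u_0,v_0,T_0)$ is admissible, $1\le q<\infty$ and $\varepsilon>0$. Then for every sufficiently small $\TT>0$ there are admissible data, within distance $\varepsilon$ of $(u_0,v_0,T_0)$ in $W^{1,q}(\mathbb T^2)$, whose solution is smooth on $[0,\TT)$ and has the following properties.

(i) Along one particle path $X(t)$,
\[
\lim_{t\uparrow\TT}f_0v_x(X(t),t)=-\infty,\qquad \limsup_{t\uparrow\TT}|u_z(X(t),t)|=\infty .
\]

(ii) For every $\theta<1$, the velocity $(u,v,w)$ is bounded in $C^\theta(\mathbb T^2)$ on $[0,\TT)$.

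(iii) If $T_0\equiv0$, then $T\equiv0$, so that the solution solves \eqref{E1}--\eqref{E5} with $\nu=0$ for every $\kappa\geq 0$.
\end{theorem}

\begin{remark}
The norm $W^{1,q}$ cannot be replaced by $H^3$. If $T\equiv0$, the proof of \eqref{energy} with $j=3$ gives $y'+2\ee_1y\le C(y^{3/2}+y^2)$. Hence small $H^3$ data have global solutions when $\ee_1>0$.
\end{remark}

\begin{remark}
Take the data in (iii) and solve with $\nu>0$. Then $\nabla(u,v,w)$ cannot be bounded on $[0,\TT]$ uniformly along any sequence $\nu\to0$. Otherwise \eqref{energy} and compactness would give a smooth solution with $\nu=0$ on $[0,\TT]$.
\end{remark}

\subsection{Reformulation of the Problem}

From now on $\nu=\kappa=0$. Since $\pp_xv_0$ has zero mean in $x$, we can fix a point $a_*$ in the open channel with
\begin{equation}\label{astar}
\pp_xv_0(a_*)+f_0\ne0 .
\end{equation}
We may assume that $T_0$ is constant near $a_*$. Indeed, flattening $T_0$ on a disc of radius $\rho$ and on its mirror image changes it by $O(\rho^{2/q})$ in $W^{1,q}$. The functions $u_0,v_0,T_0$ are now fixed. Constants may depend on them and on $f_0,\ee_1,\ee_2,q$, but not on $\TT$.

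Let $a\in\mathbb T^2$ be a particle label. A \emph{state} is a symmetric pair $U=(\eta,P)$, where $\eta\in C^2([0,\TT];C^\infty)$ is a vector field and $P\in C([0,\TT];C^\infty)$ is a scalar. We set
\[
\Phi=a+\eta,\qquad F=\nabla\Phi,\qquad J=\det F .
\]
We do not require $\eta(\cdot,0)=0$; this is how the initial data will be changed. If $J>0$, then $\Phi(\cdot,t)$ is a covering of degree one, and hence a diffeomorphism. Define
\begin{align*}
\cE y(t)&=\int_0^te^{-\ee_1(t-t')}y(t')\,dt',\\
V&=e^{-\ee_1t}v_0(a)-f_0\eta_1+\ee_1f_0\cE\eta_1,\\
\cD\xi&=\big(\pp_t^2\xi_1+\ee_1\pp_t\xi_1+f_0^2\xi_1-\ee_1f_0^2\cE\xi_1,\ \ee_2\pp_t\xi_2\big),
\end{align*}
and
\begin{equation}\label{g}
g=\cD\eta+(-f_0e^{-\ee_1t}v_0,\,T_0)=\big(\pp_t^2\eta_1+\ee_1\pp_t\eta_1-f_0V,\ \ee_2\pp_t\eta_2+T_0\big).
\end{equation}
Notice that $V_t+\ee_1V+f_0\pp_t\eta_1=0$. We call $U$ a \emph{solution} if
\[
\cR(U):=\big(J-1,\ F^\top g+\nabla P\big)=0 .
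\]
In that case
\[
(u,w)\circ\Phi=\eta_t,\qquad v\circ\Phi=V,\qquad T\circ\Phi=T_0,\qquad p\circ\Phi=P
\]
define a solution of \eqref{E1}--\eqref{E5} with admissible data. It is smooth by Proposition \ref{LWP}. For any state with $J>0$ we put
\[
A=F_tF^{-1},\qquad G=f_0\nabla V\,F^{-1},\qquad \cH=-\nabla g\,F^{-1}.
\]
For a solution these are $\nabla(u,w)$, $f_0\nabla v$ and $\nabla^2p$, composed with $\Phi$.

The flow of the local solution with data $(u_0,v_0,T_0)$ gives a solution $U_{-1}$ with $\eta(\cdot,0)=0$ on a fixed time interval. We fix $h>0$ such that $\cH\le h-3$ for $U_{-1}$.

The map $\cR$ is a quadratic polynomial in $U$. With $\cL=\cD+\cH^\top$, its derivative is
\begin{equation}\label{lin}
\cR'(U)(\xi,\pi-\xi\cdot g)=\big(\dv(JF^{-1}\xi),\ F^\top\cL\xi+\nabla\pi\big).
\end{equation}
For $K\ge1$ let
\[
|y|_{j,K}=\max_{|\beta|\le j}K^{-|\beta|}\sup_{\mathbb T^2\times[0,\TT]}|\pp_a^\beta y| .
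\]
We denote by $[U]_{j,K}$ the largest of the norms $|\cdot|_{j,K}$ of $P$, $\nabla P$, $\pp_t^i\eta$ and $\pp_t^i\nabla\eta$, $i\le2$. For a residual $r=(r_0,r_1)$, we denote by $[r]_{j,K}$ the largest of the norms of $r_1$ and $\pp_t^ir_0$, $i\le2$. We omit $K$ when $K=1$.

\section{The Linearized System}

The forward linearized evolution amplifies errors exponentially. The next result gives a right inverse with polynomial bounds.

\begin{proposition}\label{LIN}
There are $\TT_0\in(0,1]$ and an integer $d$ with the following property. Suppose that $\TT\le\TT_0$, and that $U$ is a state with
\begin{equation}\label{side}
|J-1|+|J_t|\le\tfrac12,\qquad \cH\le h .
\end{equation}
Let $r_0\in C^2([0,\TT];C^\infty)$ and $r_1\in C([0,\TT];C^\infty)$ be symmetric, with $\int r_0\,da=0$. Then there is a state $(\xi,\pi)$ such that
\begin{equation}\label{linsys}
\dv(JF^{-1}\xi)=r_0,\qquad F^\top\cL\xi+\nabla\pi=r_1 .
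\end{equation}
For all $j\geq0$, $K\ge1$ and $\Lambda\ge\max\{2,\TT^{-1},[U]_{j+d,K}\}$, it satisfies
\begin{equation}\label{linest}
[(\xi,\pi)]_{j,K}\le\Lambda^{C_j}K^d\,[r]_{j+d,K}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B=F/J$ and $\xi=B\zeta$. We use the norms
\[
\|y\|_j^2=\sum_{|\beta|\le j}K^{-2|\beta|}\|\pp^\beta y\|_{L^2(\mathbb T^2\times(0,\TT))}^2,
\]
and $\lesssim$ allows a factor $\Lambda^{C_j}$. In these norms, multiplication by the coefficients and composition with $\Phi^{\pm1}$ cost only such a factor. By subtracting $\nabla\Delta^{-1}r_0$ from $\zeta$ and modifying $r_1$, we may assume that $r_0=0$.

\emph{Step 1. A regularized problem.} For small $\delta>0$ add the term $\delta\pp_t^2\xi_2$ to the second component of $\cL\xi$. The resulting operator is $I_\delta\pp_t^2+\mathcal N$, where $I_\delta=\operatorname{diag}(1,\delta)$ and
\[
\mathcal N\xi=\big(\ee_1\pp_t\xi_1+f_0^2\xi_1-\ee_1f_0^2\cE\xi_1,\ \ee_2\pp_t\xi_2\big)+\cH^\top\xi .
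\]
Let $\mathcal V$ be the space of divergence free $\zeta\in H^1(0,\TT;L^2)$ with $\zeta(\TT)=0$. Put $L=1+2(h+2)/\ee_2$ and $\varrho=e^{Lt}J$. We seek $\zeta\in\mathcal V$ such that, for all $\zeta'\in\mathcal V$ and $\xi'=B\zeta'$,
\begin{equation}\label{weak}
\mathcal B(\zeta,\zeta'):=\iint\pp_t(\varrho\xi')\cdot I_\delta\xi_t-\varrho\,\xi'\cdot\mathcal N\xi=-\iint e^{Lt}\zeta'\cdot r_1 .
\end{equation}
By \eqref{side} we have $(L-1)\varrho\le\varrho_t\le(L+1)\varrho$. Integration by parts gives
\[
-\ee_2\iint\varrho\,\xi_2\pp_t\xi_2\ge(h+2)\iint\varrho\,\xi_2^2 .
\]
Since $\cH\le h$, we obtain
\begin{align*}
\mathcal B(\zeta,\zeta)\ge{}&\iint\varrho\big(|\pp_t\xi_1|^2+\delta|\pp_t\xi_2|^2+2\xi_2^2\big)\\
&-C\iint\varrho\Big(|\xi_1|\big(|\pp_t\xi_1|+|\xi_1|+|\cE\xi_1|\big)+\delta|\xi_2||\pp_t\xi_2|\Big),
\end{align*}
with $C$ independent of $U$. Moreover $\|\xi_1\|_0\le\TT\|\pp_t\xi_1\|_0$. Hence, if $\TT_0$ and $\delta$ are small,
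\begin{equation}\label{coer}
\mathcal B(\zeta,\zeta)\ge c\big(\|\pp_t\xi_1\|_0^2+\delta\|\pp_t\xi_2\|_0^2+\|\xi\|_0^2\big).
\end{equation}

By the Lax--Milgram lemma, \eqref{weak} has a unique solution, which is symmetric by uniqueness. Difference quotients show that $\zeta\in H^1(0,\TT;H^j)$ for all $j$. Let $\mathbb P$ be the Leray projector. Equation \eqref{weak} says that $\mathbb P(F^\top I_\delta\xi_t)$ belongs to $H^1(0,\TT;H^j)$ and vanishes at $t=0$. The operator $\mathbb PF^\top I_\delta B$ is coercive on divergence free fields, so $\zeta\in H^2(0,\TT;H^j)$. Therefore the regularized equation holds with some pressure $\pi$, and
\begin{equation}\label{nat}
F^\top I_\delta\xi_t\ \text{ is a gradient at } t=0 .
\end{equation}

\emph{Step 2. Estimates independent of $\delta$.} Define
\[
\bu'=(u',w')=B\zeta_t,\qquad E_j=\|\zeta\|_j+\|u'\|_j,\qquad N_j=\|\zeta\|_j+\|\zeta_t\|_j,
\]
and $N_{-1}=0$. For $|\beta|\le j$ take $\zeta'=(-K^{-2})^{|\beta|}\pp^{2\beta}\zeta$ in \eqref{weak}, and integrate $\pp^\beta$ by parts. The main term is $K^{-2|\beta|}\mathcal B(\pp^\beta\zeta,\pp^\beta\zeta)$. The terms in which a derivative falls on a coefficient are $\lesssim N_{j-1}N_j$. Thanks to \eqref{coer},
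\begin{equation}\label{first}
E_j^2\lesssim\big(\|r_1\|_j+N_{j-1}\big)N_j .
\end{equation}

This does not control $w'$. To estimate $w'$ we use the friction, in Eulerian variables. We have $\xi_t=\bu'+\mathcal A\xi$, with $\mathcal A=B_tB^{-1}$. After composition with $\Phi^{-1}$, the field $\bu'$ is divergence free by the Piola identity, and
\begin{equation}\label{euler}
I_\delta(\pp_t+\bu\cdot\nabla)\bu'+(\ee_1u',\ee_2w')+\nabla\pi=-I_\delta\mathcal A\bu'+\rho .
\end{equation}
Here $\bu=\eta_t\circ\Phi^{-1}$, and $\rho$ is a linear combination of $r_1$, $\xi$ and $\cE\xi_1$, so that $\|\rho\|_j\lesssim\|r_1\|_j+\|\zeta\|_j$.

Take the scaled $H^j$ inner product of \eqref{euler} with $\bu'$ and integrate in time. The pressure drops out. The transport term involves only $\nabla\bu$ and its scaled derivatives, and it is $\lesssim\|u'\|_j^2+\delta\|w'\|_j^2$. At $t=0$, condition \eqref{nat} says that $I_\delta(\bu'+\mathcal A\xi)$ is an Eulerian gradient. Pairing it with $\bu'(0)$ gives, in the scaled $H^j$ norm,
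\[
\|I_\delta^{1/2}\bu'(0)\|^2\lesssim\|\zeta(0)\|^2\le2E_jN_j .
\]
Altogether $\|w'\|_j^2\lesssim(E_j+\|r_1\|_j+\delta N_j)N_j$. Since $N_j\lesssim E_j+\|w'\|_j$, for small $\delta$ we get $N_j\lesssim E_j+\|r_1\|_j$. Combined with \eqref{first}, this gives $N_j\lesssim\|r_1\|_j+N_{j-1}$. By induction,
\begin{equation}\label{Nj}
N_j\lesssim\|r_1\|_j .
\end{equation}

\emph{Step 3. The limit.} Let $\delta\to0$ along a diagonal subsequence. The limit solves \eqref{linsys}, and it satisfies \eqref{Nj} and \eqref{euler} with $\delta=0$. The second component of \eqref{euler} gives $\pi_z$. Since $\int_0^1u'dz$ does not depend on $x$, the vertical average of the first component gives $\pp_x\int_0^1\pi\,dz$ without time derivatives. Normalize $\pi$ to have zero mean. The first component then gives $u'_t$, and by symmetry $w'_t=-\int_0^zu'_{xt}\,dz'$.

Thus $\pi$ and $\bu'_t$ are bounded at each time in terms of $\bu'$ and $\rho$. The loss is a fixed number of derivatives, a fixed power of $K$ and a factor $\Lambda^{C_j}$. We use this first in $L^2$ in time, which bounds $\bu'$ in $H^1(0,\TT)\subset C([0,\TT])$, and then at each time. The Sobolev embedding gives \eqref{linest}.
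\end{proof}

\section{From Approximate to Exact Solutions}

We use Newton's method with smoothing, in the manner of Nash and Moser \cite{M61}.

\begin{proposition}\label{NEWTON}
There are constants $b_i$, $i\ge0$, such that for every $N$ there are $j$ and $D$ with the following property. Let $\Lambda\ge2$, $\Lambda^{-1}\le\TT\le\TT_0$ and $K\ge\Lambda^D$. Suppose that $U$ is a state with $\cH\le h-1$, $[U]_0\le\Lambda$ and
\begin{equation}\label{Hj}
[U]_{j,K}\le K,\qquad [\cR(U)]_0\le K^{-j/2}.
\end{equation}
Then there is a solution $U^*$ with $[U^*-U]_N\le K^{-1}$ and $[U^*]_i\le K^{b_i}$ for all $i$.
\end{proposition}

\begin{proof}
Let $d'=2d+4$ and $j\ge\max\{4N,8d'+24\}$. We describe one step. It is valid when $K\ge\Lambda^{D_j}$, for a suitable increasing sequence $D_j\ge1$.

Put $K_1=K^{3/2}$. Let $S$ be a smooth radial Fourier cutoff, equal to one for frequencies below $K_1$ and to zero above $2K_1$. Then $[SU]_{i,K_1}\le C_i\Lambda$ for all $i$, and
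\[
[SU-U]_i\le C_jK^{3i/2+1-j/2}\quad\text{for } i\le j .
\]
Hence $[\cR(SU)]_0\le K^{2-j/2}$. Up to terms containing $(1-S)v_0$ and $(1-S)T_0$, which are smaller than any power of $K$, the residual $\cR(SU)$ has frequencies at most $4K_1$. By Bernstein's inequality,
\[
[\cR(SU)]_{j+1+d,K_1}\le K^{3-j/2}.
\]
The first component of $\cR$ always has zero mean. By \eqref{lin} and Proposition \ref{LIN}, there is a state $Z$ with
\[
\cR'(SU)Z=-\cR(SU),\qquad [Z]_{j+1,K_1}\le K^{d'-j/2}.
\]
Let $U^{(1)}=SU+Z$. Since $\cR$ is quadratic,
\[
[\cR(U^{(1)})]_0\le CK^{2d'-j}\le K_1^{-(j+1)/2},\qquad [U^{(1)}]_{j+1,K_1}\le K_1 .
\]
So $U^{(1)}$ satisfies \eqref{Hj} at the scale $K_1$, both with $j$ and with $j+1$. Moreover,
\begin{equation}\label{incr}
[SU-U]_i+[Z]_i\le K^{-2}\quad\text{for } i\le j/4 .
\end{equation}

We iterate with $K_m=K^{(3/2)^m}$. We put $j_{m+1}=j_m+1$ if $K_{m+1}\ge\Lambda^{D_{j_m+1}}$, and $j_{m+1}=j_m$ otherwise. By \eqref{incr}, all iterates and their smoothings stay within $K^{-1}$ of $U$ in $[\cdot]_N$. They therefore satisfy \eqref{side} and are bounded by $2\Lambda$ in $[\cdot]_0$, which is all that the step requires besides \eqref{Hj}.

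Since $K\ge\Lambda$, there is $m_i$, depending only on $i$, such that $j_m\ge4i$ for $m\ge m_i$. By \eqref{incr} the iterates converge in every norm $[\cdot]_i$ to a solution $U^*$, and $[U^*]_i\le K_{m_i}^{i+1}+1$.
\end{proof}

\section{Adding a Wave to a Solution}

Let $\mu$ be a large parameter, and put
\[
k=k(\mu)=\exp\big((\log\mu)^2\big),\qquad \omega_*=\exp\big(-(\log\mu)^{9/4}\big).
\]
Thus $k$ is larger than every power of $\mu$, and $\omega_*$ is smaller than every power of $1/k$. Let $\Omega$ be the disc of radius $\mu^{-5q}$ about $a_*$; the function $T_0$ is constant on it.

We consider functions of $(a,\vartheta,t)$ that are $1$-periodic in $\vartheta$. Such a function is \emph{moderate} if, for each $i$, its derivatives of order $i$ in $(a,\vartheta)$ are bounded by $\mu^{C_i}$. Given a weight $\omega(a,t)$, it is \emph{$\omega$-moderate} if they are bounded by $\mu^{C_i}\omega$. Fix a moderate $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi(a_*)=1$. Fix also a moderate profile $\psi(\vartheta)$ of mean zero with
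\begin{equation}\label{profile}
\psi'(0)=1,\qquad -\mu^{-20}\le\psi'\le1 .
\end{equation}
For $\psi'$ one can take a normalized narrow bump minus its mean.

\subsection{The Amplitude Equations}

Let $\bar U$ be a solution, and mark its associated quantities with a bar. Let $0\le t_0<\TT$, and let $\be_0$ be a constant vector. Set
\[
\bn_0=\be_0^\perp,\qquad \pp_e=\be_0\cdot\nabla,\qquad \be=(e_1,e_2)=\bar F\be_0,\qquad \bn=\bar F^{-\top}\bn_0=\be^\perp .
\]
The vector $\be$ is tangent to the wave crests. We assume $e_1>0$ on $\Omega\times[t_0,\TT]$, and define there
\[
s=e_2/e_1,\qquad \gamma=-f_0\pp_e\bar V-f_0^2e_1=-\bar G\cdot\be-f_0^2e_1 .
\]
The equation for $\bar V$ gives $\gamma_t=-\ee_1(\gamma+f_0^2e_1)$. For a function $\alpha$ on $[t_0,\TT]$ put
\[
Y=e_1^2\alpha_t,\qquad \Gamma=\gamma\alpha+\ee_1f_0^2\cE(e_1\alpha),
\]
where the integral in $\cE$ starts at $t_0$. The matrix $\bar\cH$ is symmetric, and $\bar\cH\be=-\pp_e\bar g$. By \eqref{g},
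\begin{equation}\label{Lae}
\bar\cL(\alpha\be)=\Big(\frac{Y_t+\ee_1Y}{e_1}-\Gamma,\ \frac{\ee_2sY}{e_1}\Big).
\end{equation}
Therefore the equation $\be\cdot\bar\cL(\alpha\be)=r$ is equivalent to
\begin{equation}\label{amp}
Y_t=-(\ee_1+\ee_2s^2)Y+e_1\Gamma+r,\qquad \Gamma_t=\frac{\gamma}{e_1^2}Y-\ee_1\Gamma .
\end{equation}
When $\gamma(t_0)\neq0$, one recovers $\alpha$ from $\alpha(t_0)=\Gamma(t_0)/\gamma(t_0)$ and $\alpha_t=Y/e_1^2$.

\subsection{The Perturbed Solution}

We make the following assumptions. Those on $\be$, $\gamma$, $\omega$ and $Y$ refer to $\Omega\times[t_0,\TT]$.

\smallskip
(A1) $[\bar U]_i\le\mu^{C_i}$ for all $i$, $\bar\cH\le h-2$ and $\mu^{-3}\le\TT\le\TT_0$. Moreover $|\be_0|\le\mu^3$, $e_1\ge\mu^{-2}$ and $|\gamma(\cdot,t_0)|\ge\mu^{-1}$.

(A2) There is a weight $0<\omega\le1$, nondecreasing in $t$, such that the solution operator of \eqref{amp} with $r=0$, from time $t'$ to time $t\ge t'$, has norm at most $\mu^C\omega(t)/\omega(t')$.

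(A3) $(Y,\Gamma)$ is an $\omega$-moderate solution of \eqref{amp} with $r=0$, and $\alpha$ is the corresponding amplitude. It satisfies $|sY|(1+s^2)\le\mu^{15}$, and $sY\ge0$ wherever $\omega>\omega_*$.

(A4) Either (a) $t_0+\mu^{-1}<\TT$ and $\omega\le\omega_*$ for $t\le t_0+\mu^{-1}$, or (b) $t_0=0$.

\smallskip
Let $\phi=\bn_0\cdot(a-a_*)$. Put $\Theta=\chi(a)\psi'(k\phi)$ for $t\ge t_0$, and $\Theta=0$ for $t<t_0$.

\begin{proposition}\label{WAVE}
Assume (A1)--(A4), and let $N\ge1$. There is $\mu_N$, depending only on $N$ and on the constants in these assumptions, such that for $\mu\ge\mu_N$ there is a solution $U$ with
\[
[U]_i\le k^{b_i}\ \text{ for all } i,\qquad \cH\le\bar\cH+\mu^{-1}.
\]
For $0\le a_2\le\frac12$, and up to errors of size at most $k^{-1/2}$,
\begin{gather}
\eta=\bar\eta,\qquad \eta_t=\bar\eta_t,\qquad F=\bar F+\Theta\alpha\,\be\otimes\bn_0,\label{newF}\\
A=\bar A+\Theta Y\begin{pmatrix}-s&1\\-s^2&s\end{pmatrix},\qquad G=\bar G+\Theta e_1\Gamma\,(-s,1).\label{newAG}
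\end{gather}
In case (a) we also have $[U-\bar U]_N\le k^{-1/2}$ on the time interval $[0,t_0]$.
\end{proposition}

\begin{proof}
\emph{Step 1. The expansion.} We work on $0\le a_2\le\frac12$ and extend by symmetry. We look for a state
\[
\eta=\bar\eta+k^{-1}\xi,\qquad P=\bar P+k^{-1}(\pi-\xi\cdot\bar g),\qquad (\xi,\pi)=\sum_{m=0}^{n}k^{-m}(\xi^m,\pi^m)(a,k\phi,t).
\]
Write $\langle y\rangle$ for the mean in $\vartheta$, and $\tilde y=y-\langle y\rangle$. With $\nabla$ and $\pp_e$ acting at fixed $\vartheta$, the two components of the residual are
\begin{align*}
\cR_0&=\bn\cdot\xi_\vartheta+k^{-1}\big(\dv(\bar F^{-1}\xi)+\det(\pp_e\xi,\xi_\vartheta)\big)+k^{-2}\det\nabla\xi,\\
\cR_1&=\bn_0\pi_\vartheta+k^{-1}\big(\bar F^\top\bar\cL\xi+\nabla\pi+\bn_0\,(\xi_\vartheta\cdot\cD\xi)\big)+k^{-2}(\nabla\xi)^\top\cD\xi .
\end{align*}
We require $\bn\cdot\tilde\xi^0=0$ and $\tilde\pi^0=0$. At order $k^{-m-1}$ the equations are
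\begin{align}
&\bn\cdot\xi^{m+1}_\vartheta+\dv(\bar F^{-1}\xi^m)+\sum_{i+l=m}\det(\pp_e\xi^i,\xi^l_\vartheta)+\sum_{i+l=m-1}\det(\nabla\xi^i_1,\nabla\xi^l_2)=0,\label{am}\\
&\bar F^\top\bar\cL\xi^m+\nabla\pi^m+\bn_0\Big(\pi^{m+1}_\vartheta+\sum_{i+l=m}\xi^i_\vartheta\cdot\cD\xi^l\Big)+\sum_{i+l=m-1}(\nabla\xi^i)^\top\cD\xi^l=0.\label{bm}
\end{align}

We solve them by induction, with the following properties. The means are moderate. The oscillating parts are $\omega$-moderate, are supported in $\operatorname{supp}\chi$, and vanish for $t<t_0$. For $\xi^m$ the same bounds hold for two time derivatives. Suppose that the profiles of order less than $m$, together with $\bn\cdot\tilde\xi^m$ and $\tilde\pi^m$, are known.

First, write $\tilde\xi^m=\alpha^m\be+(\bn\cdot\tilde\xi^m)\bn/|\bn|^2$. The oscillating part of $\be_0\cdot$\eqref{bm} reads $\be\cdot\bar\cL(\alpha^m\be)=r^m$, with $r^m$ known and $r^0=0$. Each term of $r^m$ contains an oscillating factor, and $\omega$ is nondecreasing, so $r^m$ is $\omega$-moderate. We take $\alpha^0=\chi\alpha\psi(\vartheta)$. For $m\ge1$ we solve \eqref{amp} with zero data. By (A2) and Duhamel's formula, applied also to the differentiated system, $\alpha^m$ and its first two time derivatives are $\omega$-moderate. In case (a) we then multiply $\alpha^m$ by a time cutoff, equal to zero near $t_0$ and to one for $t\ge t_0+\mu^{-1}$. This leaves an error $O(\mu^C\omega_*)$ in \eqref{bm}.

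Next, take the means of \eqref{am} and \eqref{bm}. The means of the sums over $i+l=m$ involve only oscillating parts, which are now known. We obtain system \eqref{linsys} for $(\langle\xi^m\rangle,\langle\pi^m\rangle)$, with moderate right-hand sides. The two sums in \eqref{am} are sums of Jacobians, so their integral in $(a,\vartheta)$ vanishes. Proposition \ref{LIN} with $K=1$ gives a moderate solution.

Finally, apart from the cutoff error, what remains of \eqref{bm} has mean zero and is parallel to $\bn_0$. It determines $\tilde\pi^{m+1}$. What remains of \eqref{am} determines $\bn\cdot\tilde\xi^{m+1}$. This completes the induction.

The resulting state $U^{\rm app}$ satisfies, for every $j$,
\begin{equation}\label{app}
[U^{\rm app}]_{j,k}\le\mu^{C_{j,n}},\qquad [\cR(U^{\rm app})]_0\le\mu^{C_n}(k^{-n-1}+\omega_*).
\end{equation}

\emph{Step 2. The leading terms.} In this step we omit errors $O(\mu^{C}/k)$. Formula \eqref{newF} holds for $U^{\rm app}$ by construction. Since $\bn\cdot\be=0$, we have $F^{-1}=\bar F^{-1}(I-\Theta\alpha\,\be\otimes\bn)$. Hence every quantity of the form $Q=\bar Q+k^{-1}Q^1(a,k\phi,t)$ satisfies
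\[
\nabla Q\,F^{-1}=\nabla\bar Q\,\bar F^{-1}+(Q^1_\vartheta-\Theta\alpha\,\pp_e\bar Q)\otimes\bn .
\]
For $Q=\eta_t$, $f_0V$ and $g$, the bracket equals $\Theta\alpha_t\be$, $\Theta\Gamma$ and $\Theta\bar\cL(\alpha\be)$, respectively. The first two give \eqref{newAG}. The vector $\bar\cL(\alpha\be)$ is orthogonal to $\be$, so it is determined by its second component in \eqref{Lae}. This gives
\[
\cH=\bar\cH-\ee_2\Theta\,sY\,(-s,1)\otimes(-s,1).
\]
By \eqref{profile} and (A3), $\cH\le\bar\cH+C\mu^{-5}$.

\emph{Step 3. Correction.} Let $j$ be given by Proposition \ref{NEWTON}, and take $n=j$. By \eqref{app} and Step 2, that proposition applies for large $\mu$, with $K=k$ and $\Lambda$ a fixed power of $\mu$. It gives a solution $U$ with $[U-U^{\rm app}]_N\le k^{-1}$, which changes $A$, $G$ and $\cH$ by $O(\mu^C/k)$. In case (a) only the means are present for $t\le t_0$, and they contribute $O(\mu^C/k)$ to $[U-\bar U]_N$.
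\end{proof}

\section{The Cascade of Fronts}

Let $\delta_0\in(0,\frac14)$ be a small absolute constant, to be fixed in the proof of Lemma \ref{NEXT}.

\begin{definition}
Let $\sigma=\pm1$ and $2\lambda^{-3}\le\TT$. A solution has a $(\lambda,\sigma)$-front if, for $\TT-2\lambda^{-3}\le t\le\TT$, the entries of $A(a_*,t)$ and $G(a_*,t)$ agree, with relative error at most $\delta_0$, with those of
\[
\begin{pmatrix}-\lambda^3&\sigma\lambda\\-\sigma\lambda^5&\lambda^3\end{pmatrix}\qquad\text{and}\qquad \ee_2(-\lambda^7,\sigma\lambda^5).
\]
\end{definition}

We have $\Theta=1$ at $a_*$. By \eqref{newAG}, the solution of Proposition \ref{WAVE} has a $(\mu,\sigma)$-front for large $\mu$ if, at $a_*$ and for $\TT-2\mu^{-3}\le t\le\TT$,
\begin{equation}\label{balance}
s\sim\sigma\mu^2,\qquad Y\sim\sigma\mu,\qquad e_1\Gamma\sim\ee_2s^2Y,\qquad |\bar A|+|\bar G|=o(\mu).
\end{equation}
Here $\sim$ means that the ratio tends to one uniformly as $\mu\to\infty$.

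\subsection{The First Front}

\begin{lemma}\label{FIRST}
Let $\mu$ be large, $\TT=2\mu^{-3}$, $\bar U=U_{-1}$, $t_0=0$ and $\be_0=(1,\mu^2)$. Then there is $(Y,\Gamma)$ such that (A1)--(A4) hold, and \eqref{balance} holds with $\sigma=1$ on all of $\Omega\times[0,\TT]$.
\end{lemma}

\begin{proof}
Since $\bar F=I+O(\mu^{-3})$, we have $e_1\sim1$, $s\sim\mu^2$ and $|\gamma|\le C\mu^2$. Moreover
\[
\gamma(a,0)=-f_0(\pp_xv_0+f_0+\mu^2\pp_zv_0)(a).
\]
By \eqref{astar} this is bounded away from zero at $a_*$ for large $\mu$, and it varies by $O(\mu^{-3})$ on $\Omega$. This gives (A1). The diagonal coefficients of \eqref{amp} are nonpositive and the others are $O(\mu^2)$. So (A2) holds with $\omega=1$.

Take $\Gamma(0)=1$ and $Y(0)=1/(\ee_2\mu^4)$. The second equation of \eqref{amp} gives $\Gamma\sim1$. The first equation then gives $Y\sim1/(\ee_2\mu^4)$, by comparison with constants. Multiplying this solution by $\ee_2\mu^5$, we obtain \eqref{balance} and (A3). We are in case (b) of (A4).
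\end{proof}

\subsection{From One Front to the Next}

\begin{lemma}\label{NEXT}
Let $\lambda$ be large and $\TT\le\TT_0$. Suppose that $\bar U$ is a solution with a $(\lambda,\sigma)$-front, such that $\bar\cH\le h-2$ and $[\bar U]_i\le k(\lambda)^{b_i}$ for all $i$. Put
\[
\mu=\exp(\lambda^{1/10}),\qquad t_0=\TT-2\lambda^{-3}.
\]
Then there are $\be_0$ and $(Y,\Gamma)$ such that (A1)--(A3) and case (a) of (A4) hold, with constants independent of $\lambda$ and $\bar U$. Moreover $Y\Gamma>0$, and \eqref{balance} holds with $-\sigma$ in place of $\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1. The crests.} Every fixed power of $k(\lambda)$ is $o(\mu)$. Choose $\be_0$ so that
\[
\be(a_*,\TT)=\lambda^2(\mu^{-2},-\sigma).
\]
Then $|\be_0|\le\mu$, and $\bar A$, $\bar G$ and $\be$ vary by at most $\mu^{-4}$ over $\Omega$. Write $e_2=-\sigma\lambda^2y$ and $\tau=\lambda^3(t-\TT)\in[-2,0]$. For $a\in\Omega$, the equation $\be_t=\bar A\be$ and the definition of $\gamma$ give
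\begin{gather*}
\pp_\tau e_1=-(1+\delta_1)e_1-(1+\delta_2)y,\qquad \pp_\tau y=(1+\delta_3)e_1+(1+\delta_4)y,\\
\gamma=\ee_2\lambda^7\big((1+\delta_5)e_1+(1+\delta_6)y\big),
\end{gather*}
with functions $|\delta_i|\le2\delta_0$. At $\tau=0$ we have $e_1\ge\mu^{-2}$ and $(e_1,y)=(0,1)+o(1)$. If all $\delta_i$ vanish, the solution with data $(0,1)$ is $(-\tau,1+\tau)$. We can therefore fix $\delta_0$ so that, for large $\lambda$,
\begin{equation}\label{crest}
|\pp_\tau e_1+1|+|\pp_\tau y-1|\le\tfrac1{100},\qquad \tfrac12\ee_2\lambda^7\le\gamma\le2\ee_2\lambda^7 .
\end{equation}
In particular $\mu^{-2}\le e_1\le3$ and $|s|\le2\lambda^2\mu^2$, and (A1) holds. The function $y$ has a single zero $\tau_1(a)\in[-1.1,-0.9]$, at which the crests are horizontal.

\emph{Step 2. The weight.} Let $(Y^0,\Gamma^0)$ solve \eqref{amp} with $r=0$ and data $(1,1)$ at $t_0$. The off-diagonal coefficients of \eqref{amp} are positive. So the system preserves the componentwise order, and $Y^0,\Gamma^0>0$. The ratio $R=Y^0/\Gamma^0$ satisfies
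\begin{equation}\label{ric}
R_t=e_1-\ee_2s^2R-\frac{\gamma}{e_1^2}R^2 .
\end{equation}
The right-hand side is at most $3$, and it is positive when $R=\mu^{-7}$. Hence $\mu^{-7}\le R\le2$. Define
\[
\omega=e^{\ee_1(t-\TT)}\frac{\Gamma^0(a,t)}{\Gamma^0(a,\TT)},\qquad\text{so that}\qquad(\log\omega)_t=\frac{\gamma R}{e_1^2}>0 .
\]
The components of a unit vector are bounded by those of $\mu^7(Y^0,\Gamma^0)(t')/\Gamma^0(t')$. Preservation of order therefore gives (A2). Differentiating \eqref{amp} in $a$ and using Duhamel's formula, we find $|\pp_a^\beta(Y^0,\Gamma^0)|\le\mu^{C_\beta}\Gamma^0$. Thus $(Y^0,\Gamma^0)/\Gamma^0(a,\TT)$ is $\omega$-moderate.

\emph{Step 3. Inertial instability.} For $\tau_1\le\tau\le\tau_1+\lambda^{-1/4}$ we have $\frac12\le e_1\le2$ and $s^2\le C\lambda^{7/2}$. By \eqref{ric},
\[
R_t\ge\tfrac12-C\lambda^{7/2}R-C\lambda^7R^2 .
\]
So $R_t\ge\frac14$ whenever $R\le c\lambda^{-7/2}$. In the variable $t$ this interval has length $\lambda^{-13/4}$, which is much larger than $\lambda^{-7/2}$. On its second half, therefore, $R\ge c\lambda^{-7/2}$ and $(\log\omega)_t\ge c\lambda^{7/2}$. Consequently,
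\begin{equation}\label{gain}
\omega\le\exp(-c\lambda^{1/4})\le\exp(-\lambda^{9/40})=\omega_*\qquad\text{for }\tau\le\tau_1 .
\end{equation}
This gives case (a) of (A4).

\emph{Step 4. Adjustment by friction.} For $-\frac12\le\tau\le0$ put $D=\ee_2s^2$ and $Z=DR/e_1$. By \eqref{crest} we have $e_1\le1$ and $c\le y\le2$ there, and
\[
D\ge\frac{c\lambda^4}{e_1^2},\qquad \big|\big(\log(D/e_1)\big)_t\big|\le\frac{C\lambda^3}{e_1}\le\frac{CD}{\lambda},\qquad 0<\frac{\gamma R}{e_1^2}\le C\lambda^3Z .
\]
Hence \eqref{ric} yields
\[
D\big(1-Z-C\lambda^{-1}(Z+Z^2)\big)\le Z_t\le D\big(1-Z+C\lambda^{-1}Z\big).
\]
At $\tau=-\frac12$ we have $0<Z\le C\lambda^4$. Also $\int D\,dt\ge c\lambda$ over every $\tau$-interval of length $\frac18$. The upper inequality gives $Z\le1+C/\lambda$ for $\tau\ge-\frac38$. The lower one then gives
\begin{equation}\label{adjust}
|Z-1|\le C/\lambda\qquad\text{for }\tau\ge-\tfrac14 .
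\end{equation}

\emph{Step 5. The amplitude.} Define
\[
(Y,\Gamma)=-\sigma\ee_2\lambda^{-2}\mu^7\,\frac{(Y^0,\Gamma^0)}{\Gamma^0(a,\TT)} .
\]
Then $sY$ has the sign of $y$, and $|sY|(1+s^2)\le C\lambda^4\mu^{13}$. Together with \eqref{gain}, this gives (A3).

Let $a=a_*$ and $\TT-2\mu^{-3}\le t\le\TT$. By \eqref{crest}, $e_1\sim\lambda^2\mu^{-2}$ and $y\sim1$, so $s\sim-\sigma\mu^2$. By Step 4, $(\log\Gamma^0)_t=O(\lambda^3)$, so $e_1\Gamma\sim-\sigma\ee_2\mu^5$. By \eqref{adjust}, $\ee_2s^2Y\sim e_1\Gamma$, and hence $Y\sim-\sigma\mu$. Finally $|\bar A|+|\bar G|\le C\lambda^7=o(\mu)$. This proves \eqref{balance}.
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem \ref{MAIN}]
For small $\TT$ define
\[
\lambda_0=(2/\TT)^{1/3},\qquad \lambda_{n+1}=\exp(\lambda_n^{1/10}),\qquad k_n=k(\lambda_n),\qquad t_n=\TT-2\lambda_n^{-3}.
\]
Then $\lambda_n\to\infty$ and $\sum\lambda_n^{-1}\le1$. The constants in (A1)--(A4) provided by Lemmas \ref{FIRST} and \ref{NEXT} do not depend on $n$ or $\TT$. So the thresholds $\mu_N$ of Proposition \ref{WAVE} do not depend on them either. We take $\TT$ so small that $\lambda_0\ge\mu_1$, and choose $N_n\to\infty$ with $\lambda_n\ge\mu_{N_n}$.

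Apply Proposition \ref{WAVE} with $\mu=\lambda_n$ and $N=N_n$, using Lemma \ref{FIRST} for $n=0$ and Lemma \ref{NEXT} for $n\ge1$. We obtain solutions $U_n$ on $[0,\TT]$ such that $U_n$ has a $(\lambda_n,(-1)^n)$-front, $[U_n]_i\le k_n^{b_i}$, and
\[
\cH_n\le h-3+\sum_{m\le n}\lambda_m^{-1}\le h-2 .
\]
Moreover,
\begin{equation}\label{cauchy}
[U_{n+1}-U_n]_{N_{n+1}}\le k_{n+1}^{-1/2}\quad\text{on }[0,t_n],\qquad n\ge0 .
\end{equation}
Therefore $U_n$ converges in every norm $[\cdot]_i$ on compact subintervals of $[0,\TT)$. The limit $U$ defines a smooth solution of \eqref{E1}--\eqref{E5} on $[0,\TT)$ with admissible data. Every fixed power of $k_n$ is $o(k_{n+1}^{1/2})$. So \eqref{cauchy} also gives
\begin{equation}\label{close}
|F-F_n|+|A-A_n|+|G-G_n|\le\lambda_n^{-1}\quad\text{on }[0,t_n].
\end{equation}

\emph{The initial data.} Let $\Omega'$ be the union of the disc of radius $\lambda_0^{-5q}$ about $a_*$ and its mirror image. We use \eqref{newF}, \eqref{newAG}, Lemma \ref{FIRST}, \eqref{cauchy} and \eqref{close} at $t=0$. As $\TT\to0$, the quantities $\eta$, $\eta_t$ and $V$ converge uniformly to those of $U_{-1}$. The same is true of $F$, $A$ and $G$ outside $\Omega'$. On $\Omega'$ we have $|A|+|G|\le C\lambda_0^7$ and $\nabla T_0=0$. The map $\Phi(\cdot,0)$ preserves area and tends uniformly to the identity. Hence the distance in $W^{1,q}$ between the new data and $(u_0,v_0,T_0)$ is at most
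\[
C\lambda_0^7|\Omega'|^{1/q}+o(1)=C\lambda_0^{-3}+o(1).
\]
This is less than $\varepsilon$ for small $\TT$.

\emph{Proof of (i).} Let $X(t)=\Phi(a_*,t)$. By \eqref{newAG}, the first component of $G_{n+1}-G_n$ at $a_*$ is $-se_1\Gamma+O(k_{n+1}^{-1/2})$ for $t\geq t_n$. By (A3) and $Y\Gamma>0$, it is at most $1$. The front of $U_n$, together with \eqref{close} for $n+1$, gives
\[
f_0v_x(X(t),t)\le-\tfrac12\ee_2\lambda_n^7\qquad\text{for }t_n\le t\le t_{n+1}.
\]
Similarly, the front of $U_n$ and \eqref{close} give $|u_z(X(t_n),t_n)|\ge\lambda_n/2$.

\emph{Proof of (ii).} By \eqref{newAG}, the Eulerian velocity $(u,v,w)$ of $U_n$ has gradient at most $\lambda_n^C$, with $C$ independent of $n$. By \eqref{newF}, it differs from the velocity of $U_{n-1}$ by at most $\lambda_n^Ck_n^{-1/2}$. By interpolation, the difference is at most $\lambda_n^Ck_n^{-(1-\theta)/2}$ in $C^\theta$, uniformly on $[0,\TT]$. These bounds are summable.

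Finally, (iii) follows from $T\circ\Phi=T_0$.
\end{proof}

\end{document}
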